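\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\id}{\on{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{{\mathfrak a}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}

\title{Coboundary quantization from a central involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enriquez and Halbout on the
quantization of coboundary Lie bialgebras, in its universal form. It rests on
two facts: (a) for an even associator, \v Severa's construction yields a
deformation of $U(\a)\otimes\kk[\ZZ/2]$ whose odd part reverses the coproduct,
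and (b) the generator of $\ZZ/2$ lifts to a central involution $w$ of this
deformation. The coboundary structure is then $R=\Delta^{21}(w)(w\otimes w)$.
\end{abstract}

\maketitle

Throughout, the base field $\kk$ has characteristic zero.

\section*{Introduction}

Drinfeld asked whether every coboundary Lie bialgebra can be quantized
(\cite{Dr3}). Enriquez and Halbout proved that it can, by universal formulas
depending on an even associator (\cite{EH1}). The purpose of this paper is to
prove their theorem by a direct construction.

We first recall the problem. Let $\a$ be a Lie algebra and let
$r\in\wedge^2(\a)\subset\a^{\otimes2}$. The pair $(\a,r)$ is called a
coboundary Lie bialgebra if the element
$$
Z:=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]
$$
of $\wedge^3(\a)$ is $\a$-invariant. Its cobracket is
$\delta(x)=[r,x\otimes1+1\otimes x]$. To quantize $(\a,r)$ is to find a
deformation $(U_\hbar,m,\Delta,\eta,\eps)$ of the bialgebra $U(\a)$ over
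$\kk[[\hbar]]$, with classical limit $(\a,\delta)$, and an element
$R\in U_\hbar^{\otimes2}$, subject to
\begin{gather}
RR^{21}=R^{21}R=1,\qquad \Delta^{21}(x)R=R\Delta(x), \label{cob:1}\\
R^{12}(\Delta\otimes\id)(R)=R^{23}(\id\otimes\Delta)(R),\qquad
(\eps\otimes\id)(R)=(\id\otimes\eps)(R)=1, \label{cob:2}\\
R=1+O(\hbar),\qquad R^{21}-R=2\hbar r+O(\hbar^2). \label{cob:3}
\end{gather}
The universal form of the problem asks for a morphism of props
$\on{COB}\to S({\bf Cob})$; this is recalled in Subsection \ref{sect:prop}.

The proof in \cite{EH1} has three parts. The Etingof--Kazhdan functors
(\cite{EK}) are shown to respect twists, by a cohomological argument and an
injectivity theorem in a prop. For an even associator, they are shown to
respect coopposites. This gives a twist relating $\Delta$ to $\Delta^{21}$
only up to an algebra automorphism, and the last part corrects it by means of a
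twisted square root, an interpolation argument and a second square root.
Compatibility with twists was proved again in \cite{EH3}. Later \v Severa found a
much simpler quantization of Lie bialgebras, and showed that it respects twists
by using a bimodule attached to a pair of coalgebras (\cite{Se}). This shortens
the first part. We know of no earlier proof that dispenses with the last one.

We start from \v Severa's construction, and use a symmetry which it has in the
coboundary case. The argument runs as follows:

(a) we attach to $(\a,r)$ an infinitesimally braided category $\cD$, with an
involution $\sigma$ which changes the sign of the infinitesimal braiding and
exchanges two coalgebras $M_0$ and $M_1$;

(b) \v Severa's construction gives four coalgebras $H_{ij}$ and products
$H_{ij}\otimes H_{jk}\to H_{ik}$. If the associator is even, then $\sigma$
preserves the products and reverses the coproducts. Hence
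$A:=H_{00}\oplus H_{01}$ is an algebra deforming $U(\a)\otimes\kk[\ZZ/2]$, in which
$\Delta(xy)=\Delta(x)\Delta^{21}(y)$ for odd $x$;

(c) the generator of $\ZZ/2$ lifts to a central element $w\in A$ with $w^2=1$.
We take $U_\hbar=H_{00}$ and $R=\Delta^{21}(w)(w\otimes w)$. Applying $\Delta$ to
$w^2=1$ and to $wx=xw$ gives (\ref{cob:1}), and the coalgebra axioms at $w$ give
(\ref{cob:2}).

No theorem on the quantization of Lie bialgebras or of twists is assumed, and no
cohomology is computed. Apart from generalities on monoidal categories, we use
the Poincar\'e--Birkhoff--Witt theorem and the facts on associators stated in
Subsection \ref{sect:assoc}.

Several ingredients come from earlier work. The $M_i$ are Verma modules as in
\cite{EK}. Subsections \ref{sect:coalg} and \ref{sect:prod} are \v Severa's
argument, written for two coalgebras (the outcome is a semi-Hopf category in the
sense of \cite{BCV}); we include the proofs and claim no novelty for them. The use
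of evenness to reverse the coproduct is from \cite{EH1}, and deformations of
$U(\a)\rtimes\Gamma$ as graded bialgebras were studied in \cite{EH2}. Lifting an
involution by $x\mapsto x(x^2)^{-1/2}$ is a standard device; see \cite{SS} and
the unitarization of $R$-matrices in \cite{Dr1}. The formula for $R$ has the same
shape as those expressing the $R$-matrix of a Drinfeld--Jimbo algebra, or its
unitarization, through the quantum Weyl group (\cite{KR,LS,KT}). What we add is
the algebra $A$ and step (c).

Steps (a), (b), (c) occupy Sections \ref{sect:D}, \ref{sect:A} and
\ref{sect:quant}. The results are Theorem \ref{thm:main}, and its universal
form, Theorem \ref{thm:prop}.

\subsection*{Notation}

We fix a $\kk$-linear symmetric monoidal category $\cS$ having cokernels and
countable direct sums, both preserved by $\otimes$ in each variable, and a
coboundary Lie bialgebra $(\a,r)$ in $\cS$. Until Subsection \ref{sect:prop}, the
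reader may take for $\cS$ the category of all vector spaces. An element of an
object $X$ is a morphism $\one\to X$, and a formula containing variables
$x,y,\ldots$ stands for an identity between morphisms. The symmetry of $\cS$ is
denoted $(21)$, and $\Delta^{21}=(21)\circ\Delta$.

The category $\cS[[\hbar]]$ has the objects of $\cS$ and the morphism spaces
$\cS(X,Y)[[\hbar]]$. A morphism of $\cS[[\hbar]]$ is invertible as soon as its
constant term is.

We write $U$ for the enveloping algebra of $\a$, and
$m_0,\Delta_0,S_0,\eta,\eps$ for its Hopf algebra operations. The
Poincar\'e--Birkhoff--Witt theorem holds in $\cS$: the symmetrization
$S(\a)\to U$ is an isomorphism (\cite{DM}, 1.3.7).

\section{The category $\cD$} \label{sect:D}

\subsection{The functor $F$}

For an $\a$-module $X$, let $F(X)$ be the cokernel of the action
$\a\otimes X\to X$, and let $x\mapsto[x]$ be the projection. We have
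$F(\one)=\one$ and natural morphisms
$$
c:F(X\otimes Y)\to F(X)\otimes F(Y),\qquad [x\otimes y]\mapsto[x]\otimes[y].
$$
We let $\a$ act on $U$ by left multiplication.

\begin{lemma} \label{lem:free}
For any $\a$-module $X$, the $\a$-module $U\otimes X$ is freely generated by
$1\otimes X$. In particular, $x\mapsto[1\otimes x]$ is an isomorphism
$X\to F(U\otimes X)$, with inverse $[u\otimes x]\mapsto S_0(u)x$.
\end{lemma}

\begin{proof}
The map $u\otimes x\mapsto u\cdot(1\otimes x)=u_{(1)}\otimes u_{(2)}x$ has the
inverse $u\otimes x\mapsto u_{(1)}\otimes S_0(u_{(2)})x$.
\end{proof}

\subsection{Definition of $\cD$}

Let $V$ be an $\a$-module and let $\gamma:V\to\a\otimes V$ be an $\a$-linear
morphism, where $\a$ carries the adjoint action. For any $\a$-module $X$, we get an
$\a$-linear endomorphism $\gamma^{12}$ of $X\otimes V$: apply $\gamma$ to $V$,
then let the new factor $\a$ act on $X$. In a longer tensor product,
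$\gamma^{pq}$ applies $\gamma$ to the $q$th factor and acts on the $p$th factor.

The objects of $\cD$ are the pairs $(V,\gamma)$ such that
\begin{equation} \label{eq:D}
[\gamma^{13},\gamma^{23}]=-Z^{123}\quad\text{on }X\otimes Y\otimes V
\end{equation}
for all $\a$-modules $X,Y$. Its morphisms are the $\a$-linear morphisms commuting
with $\gamma$. We equip $V\otimes W$ with the sum of the maps $\gamma$ of its two
factors, and $\one$ with $\gamma=0$. Operators on disjoint factors commute, so
(\ref{eq:D}) holds for $V\otimes W$. Thus $\cD$ is a symmetric monoidal category.

For $V,W$ in $\cD$, set
$$
t=t_{V,W}:=\gamma^{12}+\gamma^{21}:V\otimes W\to V\otimes W.
$$

\begin{lemma} \label{lem:t}
The $t_{V,W}$ are morphisms of $\cD$, natural in $V$ and $W$. They satisfy
\begin{equation} \label{eq:inf}
t^{21}=t^{12},\qquad t_{V,W\otimes W'}=t^{12}+t^{13},
\end{equation}
and $c\circ F(t)=0$.
\end{lemma}

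\begin{proof}
Naturality, $\a$-linearity and (\ref{eq:inf}) are clear. Each term of $t$ ends
with an action of $\a$ on one of the factors, so $c\circ F(t)=0$.

It remains to see that $t$ commutes with $\gamma$. We work on
$U\otimes V\otimes W$. The operator $\gamma^{13}+\gamma^{23}$ commutes with every
$\a$-linear endomorphism of the first two factors, so
$[\gamma^{12},\gamma^{13}+\gamma^{23}]=0$. Likewise
$[\gamma^{13},\gamma^{12}+\gamma^{32}]=0$. The sum of these identities is
$$
[\gamma^{12},\gamma^{23}]+[\gamma^{13},\gamma^{32}]=0.
$$
By (\ref{eq:D}) and the antisymmetry of $Z$,
$$
[\gamma^{12},\gamma^{32}]+[\gamma^{13},\gamma^{23}]=-Z^{132}-Z^{123}=0.
$$
Hence $[\gamma^{12}+\gamma^{13},t^{23}]=0$. Restricting to $1\otimes V\otimes W$
gives the claim, because $\a$ is a direct summand of $U$.
\end{proof}

Since (\ref{eq:D}) is quadratic in $\gamma$, the rule
$$
\sigma(V,\gamma):=(V,-\gamma)
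$$
defines an involution of $\cD$. It does not change the underlying $\a$-modules or
morphisms, it commutes with $\otimes$, and $t_{\sigma V,\sigma W}=-t_{V,W}$.

\subsection{The objects $M_0$ and $M_1$}

From now on, the indices $i,j,k,l$ lie in $\ZZ/2$. Set $s_0=-1$ and $s_1=1$. Let
$M_i$ be the $\a$-module $U$, with the unique $\a$-linear map
$\gamma:U\to\a\otimes U$ such that $\gamma(1)=s_ir$.

\begin{lemma} \label{lem:M}
$M_i$ is an object of $\cD$, and $\sigma M_i=M_{i+1}$. The maps
$\Delta_0:M_i\to M_i\otimes M_i$ and $\eps:M_i\to\one$ are morphisms of $\cD$.
Moreover,
\begin{equation} \label{eq:t11}
t_{M_i,M_j}(1\otimes1)=(s_j-s_i)r,\qquad t_{M_i,M_i}\circ\Delta_0=0.
\end{equation}
\end{lemma}

\begin{proof}
As $Z$ is invariant, both sides of (\ref{eq:D}) are $\a$-linear. By Lemma
\ref{lem:free}, it suffices to compare them on $X\otimes Y\otimes1$, where
$\gamma^{13}=s_ir^{13}$ and $\gamma^{23}=s_ir^{23}$. By $\a$-linearity,
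$\gamma^{13}$ commutes with $r^{21}+r^{23}$. Also $r^{21}$ preserves
$X\otimes Y\otimes1$. So on $X\otimes Y\otimes1$ we have
$$
\gamma^{13}\gamma^{23}
=s_i\big((r^{21}+r^{23})\gamma^{13}-\gamma^{13}r^{21}\big)
=r^{23}r^{13}-[r^{12},r^{13}].
$$
Exchanging $1$ and $2$ gives
$\gamma^{23}\gamma^{13}=r^{13}r^{23}+[r^{12},r^{23}]$ there. The difference is
$-Z^{123}$, which proves (\ref{eq:D}).

The compatibility of $\Delta_0$ and $\eps$ with $\gamma$ may be checked on the
generator $1$. There it reads $(\id\otimes\Delta_0)(r)=r^{12}+r^{13}$ and
$(\id\otimes\eps)(r)=0$. Finally,
$t(1\otimes1)=s_jr+s_ir^{21}=(s_j-s_i)r$. For $i=j$, the $\a$-linear map
$t\circ\Delta_0$ therefore kills $1$, so it is zero.
\end{proof}

\begin{remark}
If $\a$ is a finite dimensional vector space, then $\cD$ is the category of modules
over the double of $\a$, presented as $\a\oplus\a^*$ with $[\a^*,\a^*]\subset\a$.
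The involution $\sigma$ comes from $\id_\a\oplus(-\id_{\a^*})$, and the $M_i$ are
induced from the graphs of $\pm r$. We will not need this description.
\end{remark}

\subsection{The braided category $\cD_\Phi$} \label{sect:assoc}

An associator over $\kk$ is a group-like series $\Phi(a,b)$ in two noncommuting
variables which satisfies the pentagon and hexagon equations of \cite{Dr2}. It
is even if $\Phi(-a,-b)=\Phi(a,b)$. Even associators exist over ${\mathbb Q}$
(\cite{Dr2,BN}). We fix an even associator $\Phi$ over $\kk$.

We use the equations only through the following theorem of Drinfeld
(\cite{Dr2}; see \cite{Ka}, Section XX.6). {\it Let $\cD$ be a $\kk$-linear
symmetric monoidal category, with natural endomorphisms $t_{V,W}$ of $V\otimes W$
satisfying (\ref{eq:inf}). Then the associativity constraint
$\Phi(\hbar t^{12},\hbar t^{23})$ and the braiding
$\beta=(21)\circ e^{\hbar t/2}$ make $\cD[[\hbar]]$ a braided monoidal category,
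with unchanged tensor product and unit constraints.}

We denote the resulting category by $\cD_\Phi$. As usual, we omit the brackets in
its tensor products and the associativity constraints in its morphisms. These
constraints are the identity modulo $\hbar^2$, since $\Phi$ is even with constant
term $1$.

\section{The algebra $A$} \label{sect:A}

\subsection{The coalgebras $H_{ij}$} \label{sect:coalg}

\begin{lemma}
1) $(M_i,\Delta_0,\eps)$ is a coalgebra in $\cD_\Phi$, and
$\beta\circ\Delta_0=\Delta_0$.

2) $(F,c)$ is a braided comonoidal functor $\cD_\Phi\to\cS[[\hbar]]$. That is, $c$
is compatible with the associativity and unit constraints, and
$c\circ F(\beta)=(21)\circ c$.
\end{lemma}

\begin{proof}
These statements hold for the undeformed constraints. By (\ref{eq:t11}), $t$ kills
$\Delta_0$, so $t^{12}$ and $t^{23}$ kill
$(\Delta_0\otimes\id)\Delta_0=(\id\otimes\Delta_0)\Delta_0$. By Lemma \ref{lem:t},
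$c$ kills $F(t)$, so $(c\otimes\id)c=(\id\otimes c)c$ kills $F(t^{12})$ and
$F(t^{23})$. In both cases, only the constant terms of $\Phi$ and of
$e^{\hbar t/2}$ contribute.
\end{proof}

The coalgebras in a braided monoidal category form a monoidal category, the
coproduct of $C\otimes C'$ being
$(\id\otimes\beta\otimes\id)(\Delta_C\otimes\Delta_{C'})$. A comonoidal functor
takes a coalgebra $C$ to a coalgebra, with coproduct $c\circ F(\Delta_C)$ and
counit $F(\eps_C)$. For these structures, the maps
\begin{equation} \label{eq:morphisms}
\eps:M_i\to\one,\qquad \Delta_0:M_i\to M_i\otimes M_i,\qquad
c:F(C\otimes C')\to F(C)\otimes F(C')
\end{equation}
are coalgebra morphisms. For $\eps$, this is the counit axiom. For $\Delta_0$, it
says that $\id\otimes\beta\otimes\id$ fixes the iterated coproduct
$M_i\to M_i^{\otimes4}$, which follows from 1). For $c$, it holds because the
iterate of $c$ turns $F(\id\otimes\beta\otimes\id)$ into
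$\id\otimes(21)\otimes\id$, by 2).

We obtain coalgebras in $\cS[[\hbar]]$
$$
H_{ij}:=F(M_i\otimes M_j),\qquad H_{ijk}:=F(M_i\otimes M_j\otimes M_k),
\qquad\text{etc.}
$$
We identify each $H_{ij}$ with $U$ by $[x\otimes y]\mapsto S_0(x)y$ (Lemma
\ref{lem:free}). Its counit is then $\eps$. Its coproduct is
\begin{equation} \label{eq:Delta}
\Delta_{ij}=c\circ F\big((\id\otimes\beta_{M_i,M_j}\otimes\id)
(\Delta_0\otimes\Delta_0)\big).
\end{equation}

\begin{lemma} \label{lem:first}
We have $\Delta_{ij}=\Delta_0+O(\hbar)$ and
$\Delta_{01}(1)=1\otimes1+\hbar r+O(\hbar^2)$.
\end{lemma}

\begin{proof}
Modulo $\hbar$, (\ref{eq:Delta}) takes $[1\otimes u]$ to
$[1\otimes u_{(1)}]\otimes[1\otimes u_{(2)}]$. Write $r=r'\otimes r''$. By
(\ref{eq:t11}),
$\beta_{M_0,M_1}(1\otimes1)=1\otimes1+\hbar\,r''\otimes r'+O(\hbar^2)$. So the
coefficient of $\hbar$ in $\Delta_{01}(1)$ is
$[1\otimes r'']\otimes[r'\otimes1]=-r''\otimes r'=r$.
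\end{proof}

\subsection{The products $m_{ijk}$} \label{sect:prod}

For $X,Y$ in $\cD$, consider the morphism
$$
\tau_{X,Y}:=c\circ F(\id_X\otimes\Delta_0\otimes\id_Y):
F(X\otimes M_j\otimes Y)\to F(X\otimes M_j)\otimes F(M_j\otimes Y).
$$
It is natural in $X$ and $Y$. Modulo $\hbar^2$, it takes $[x\otimes1\otimes y]$ to
$[x\otimes1]\otimes[1\otimes y]$. So if its source and target are identified with
$X\otimes Y$ by Lemma \ref{lem:free}, then $\tau_{X,Y}=\id+O(\hbar^2)$. In
particular it is invertible. We set
$$
m_{ijk}:=F(\id\otimes\eps\otimes\id)\circ\tau_{M_i,M_k}^{-1}:
H_{ij}\otimes H_{jk}\to H_{ik}.
$$

\begin{proposition}[cf.\ \cite{Se}] \label{prop:cat}
The $m_{ijk}$ are coalgebra morphisms, and $m_{ijk}=m_0+O(\hbar^2)$. They are
associative:
$$
m_{ikl}\circ(m_{ijk}\otimes\id)=m_{ijl}\circ(\id\otimes m_{jkl}).
$$
The elements $1\in H_{jj}$ are two-sided units for them, and
$\Delta_{jj}(1)=1\otimes1$.
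\end{proposition}

\begin{proof}
The map $m_{ijk}$ is built from the coalgebra morphisms (\ref{eq:morphisms}), so
it is one. Modulo $\hbar^2$, $\tau^{-1}$ takes $x\otimes y\in U\otimes U$ to
$[S_0(x)\otimes1\otimes y]$, whose image in $H_{ik}$ is $[S_0(x)\otimes y]=xy$.

For associativity, we drop the indices of $m$. Consider the isomorphism
$$
T:=(\tau\otimes\id)\circ\tau_{M_i\otimes M_j,M_l}
=(\id\otimes\tau)\circ\tau_{M_i,M_k\otimes M_l}:
H_{ijkl}\to H_{ij}\otimes H_{jk}\otimes H_{kl}.
$$
The two expressions agree, each being
$F(\id\otimes\Delta_0\otimes\Delta_0\otimes\id)$ followed by the iterate of $c$.
Naturality of $\tau$ with respect to $\id\otimes\eps:M_i\otimes M_j\to M_i$ gives
\begin{align*}
m\circ(m\otimes\id)\circ T
&=m\circ\big(F(\id\otimes\eps\otimes\id)\otimes\id\big)\circ
\tau_{M_i\otimes M_j,M_l}\\
&=m\circ\tau\circ F(\id\otimes\eps\otimes\id\otimes\id)
=F(\id\otimes\eps\otimes\eps\otimes\id).
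\end{align*}
The second expression for $T$ gives the same value for
$m\circ(\id\otimes m)\circ T$.

The map $F(\eps):F(M_j)\to\one$ is an isomorphism, and $1\in H_{jj}$ is the
coalgebra morphism $F(\Delta_0)\circ F(\eps)^{-1}$. Hence
$\Delta_{jj}(1)=1\otimes1$. For $y\in H_{jk}$, let
$\tilde y:=F(\Delta_0\otimes\id)(y)\in H_{jjk}$. Coassociativity and the counit
axiom for $M_j$ give
$$
\tau(\tilde y)=(F(\Delta_0)\otimes\id)\,c_{M_j,M_j\otimes M_k}(\tilde y)
=1\otimes F(\eps\otimes\id\otimes\id)(\tilde y)=1\otimes y.
$$
So $m(1\otimes y)=F(\id\otimes\eps\otimes\id)(\tilde y)=y$. The argument on the
other side is symmetric.
\end{proof}

\subsection{Compatibility with $\sigma$}

The next statement is where the evenness of $\Phi$ is essential.

\begin{proposition} \label{prop:sigma}
As morphisms between tensor powers of $U$,
$$
m_{i+1,j+1,k+1}=m_{ijk},\qquad \Delta_{i+1,j+1}=\Delta_{ij}^{21}.
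$$
\end{proposition}

\begin{proof}
Applying $\sigma$ to all objects shifts the indices by $1$ and replaces $t$ by
$-t$. It does not affect $F$, $c$, $\Delta_0$, $\eps$, or the identifications
$H_{ij}=U$. As $\Phi$ is even, it does not affect the associativity constraints
either. This proves the first identity.

For the braiding, we have
$\beta_{\sigma V,\sigma W}=(21)\circ e^{-\hbar t_{V,W}/2}=\beta_{W,V}^{-1}$. Let
$b_p$ denote the braiding of the factors $p$ and $p+1$ of a fourfold product in
$\cD_\Phi$, and let $D:=\Delta_0\otimes\Delta_0$, with source $M_i\otimes M_j$. By
(\ref{eq:Delta}),
$$
\Delta_{ij}=c\circ F(b_2D),\qquad \Delta_{i+1,j+1}=c\circ F(b_2^{-1}D).
$$
The braiding of $M_i\otimes M_j$ with itself is $b_2b_1b_3b_2$, and $b_1b_3D=D$.
Since $(21)\circ c=c\circ F(\beta)$, we get
$$
(21)\circ\Delta_{i+1,j+1}=c\circ F(b_2b_1b_3b_2b_2^{-1}D)=c\circ F(b_2D)
=\Delta_{ij}.
$$
This is the second identity.
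\end{proof}

\subsection{Definition of $A$}

Set $A_i:=H_{0i}$, and let $(A,\Delta,\eps)$ be the direct sum of the coalgebras
$A_0$ and $A_1$. We define a product on $A$ by
$$
m_{0,i,i+j}:A_i\otimes A_j\to A_{i+j},
$$
where $A_j$ and $H_{i,i+j}$ are both identified with $U$. We write $1$ for the
element $1\in U$ viewed in $A_0$, and $\omega$ for the same element viewed in $A_1$.

\begin{proposition} \label{prop:A}
$A$ is an associative $\ZZ/2$-graded algebra in $\cS[[\hbar]]$ with unit $1$, and
$\eps$ is an algebra morphism. Modulo $\hbar^2$, $A$ is the algebra
$U\otimes\kk[\omega]/(\omega^2-1)$. We have $\Delta(1)=1\otimes1$,
\begin{equation} \label{eq:mult}
\Delta(xy)=
\begin{cases}
\Delta(x)\Delta(y)&\text{for }x\in A_0,\ y\in A,\\
\Delta(x)\Delta^{21}(y)&\text{for }x\in A_1,\ y\in A,
\end{cases}
\end{equation}
and
\begin{equation} \label{eq:omega}
\Delta(\omega)=(1+\hbar r)(\omega\otimes\omega)+O(\hbar^2).
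\end{equation}
\end{proposition}

Here $A\otimes A$ is the ordinary tensor product of algebras, without signs.

\begin{proof}
By Proposition \ref{prop:sigma}, $m_{i,i+j,i+j+k}=m_{0,j,j+k}$. So associativity
on $A_i\otimes A_j\otimes A_k$ is the identity of Proposition \ref{prop:cat} for
the indices $(0,i,i+j,i+j+k)$. As $m_{0,i,i+j}$ is a coalgebra morphism, $\eps$ is
multiplicative and
$$
\Delta(xy)=\Delta_{0i}(x)\Delta_{i,i+j}(y)\qquad(x\in A_i,\ y\in A_j).
$$
By Proposition \ref{prop:sigma}, $\Delta_{1,1+j}=\Delta_{0j}^{21}$, whence
(\ref{eq:mult}). The other statements are contained in Proposition \ref{prop:cat}
and Lemma \ref{lem:first}.
\end{proof}

\section{Quantization of coboundary Lie bialgebras} \label{sect:quant}

\subsection{The element $w$}

We have $\omega^2=1+O(\hbar^2)$, so the binomial series defines an element
$(\omega^2)^{-1/2}$ of $A_0$, commuting with $\omega$. Set
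$$
w:=\omega\,(\omega^2)^{-1/2}\in A_1.
$$

\begin{lemma} \label{lem:w}
We have $w^2=1$, $\eps(w)=1$ and $w=\omega+O(\hbar^2)$. The element $w$ is central
in $A$.
\end{lemma}

\begin{proof}
The three equalities follow from the definition. The endomorphism
$\theta:x\mapsto wxw$ of $A$ satisfies $(\theta+\id)(\theta-\id)=0$. As $\omega$
is central modulo $\hbar$, we have $\theta=\id+O(\hbar)$. So $\theta+\id$ is
invertible, and $\theta=\id$.
\end{proof}

\subsection{Construction of $R$}

\begin{theorem} \label{thm:main}
$A_0$ is a bialgebra in $\cS[[\hbar]]$ which deforms $U$, with unchanged unit and
counit and with classical limit $(\a,\delta)$. The element
$$
R:=\Delta^{21}(w)(w\otimes w)\in A_0\otimes A_0
$$
satisfies (\ref{cob:1}), (\ref{cob:2}) and (\ref{cob:3}).
\end{theorem}

\begin{proof}
By Proposition \ref{prop:A} and Lemma \ref{lem:first}, $A_0$ is a bialgebra
deforming $U$, with the same unit and counit. Set $K:=R^{21}$. The element
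$w\otimes w$ is central with square $1$, so
$$
\Delta(w)=K(w\otimes w),\qquad \Delta^{21}(w)=R(w\otimes w).
$$

Apply $\Delta$ to $w^2=1$. By (\ref{eq:mult}) we get $KR=1$, and exchanging the
factors gives $RK=1$. Next apply $\Delta$ to $wx=xw$, for $x\in A_0$. We get
$K\Delta^{21}(x)=\Delta(x)K$. This proves (\ref{cob:1}).

By the first case of (\ref{eq:mult}), the identity
$(\Delta\otimes\id)\Delta(w)=(\id\otimes\Delta)\Delta(w)$ reads
$$
(\Delta\otimes\id)(K)\,K^{12}\,w^{\otimes3}
=(\id\otimes\Delta)(K)\,K^{23}\,w^{\otimes3}.
$$
Cancelling $w^{\otimes3}$ and taking inverses gives the first part of
(\ref{cob:2}). The second part holds because $\eps\otimes\id$ and
$\id\otimes\eps$ both take $R$ to $\eps(w)w^2=1$.

Finally, (\ref{eq:omega}) and Lemma \ref{lem:w} give $R=1-\hbar r+O(\hbar^2)$,
which implies (\ref{cob:3}). Then for $x\in\a$,
$$
\Delta(x)-\Delta^{21}(x)=\Delta(x)-R\Delta(x)R^{-1}
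=\hbar[r,x\otimes1+1\otimes x]+O(\hbar^2).
$$
So the classical limit of $A_0$ is $(\a,\delta)$.
\end{proof}

When $\cS$ is the category of vector spaces, the theorem gives a quantization of
$(\a,r)$ on $U_\hbar=U(\a)[[\hbar]]$, with no restriction on $\dim\a$. It has an
antipode, since the identity is convolution invertible modulo $\hbar$.

\subsection{Quantization functors} \label{sect:prop}

We recall the setting of \cite{EH1}. The prop $\on{COB}$ is generated by
$m,\Delta,\eta,\eps,R$, subject to the bialgebra axioms, (\ref{cob:1}) and the
first identity of (\ref{cob:2}). The prop $\on{Cob}$ is generated by a Lie bracket
$\mu:\wedge^2\to{\bf id}$ and by $\rho:\one\to\wedge^2$, subject to the invariance
of the element $Z$ built from $\rho$. It is graded by the degrees in $\mu$ and in
$\rho$.

Let $S$ be the symmetric algebra functor, and let $(S^{\otimes p})_n$ be the part
of degree $n$ of $S^{\otimes p}$. An operation of the prop $S({\bf Cob})$ with $p$
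inputs and $q$ outputs is an element of
\begin{equation} \label{eq:completion}
\prod_{n,n',d\geq0}\on{Cob}\big((S^{\otimes p})_n,(S^{\otimes q})_{n'}\big)_d,
\end{equation}
where $d$ is the degree in $\rho$. Operations are composed as matrices. The degree
in $\mu$ of the factor indexed by $(n,n',d)$ is $n+2d-n'$. So this completion is
the one used in \cite{EH1}, and the factor vanishes unless $n'\leq n+2d$.

A quantization functor of coboundary Lie bialgebras is a prop morphism
$Q:\on{COB}\to S({\bf Cob})$ with two properties:

(a) setting $\mu=\rho=0$ gives the standard bialgebra structure of $S$;

(b) $Q(R)=1+O(\rho)$ and $Q(R)^{21}-Q(R)=2\rho+O(\rho^2)$.

\noindent We have normalized (b) to agree with (\ref{cob:3}). Composing with the
automorphism $\rho\mapsto-\rho/2$ of $\on{Cob}$ gives the normalization
$Q(R)-Q(R)^{21}=\rho+O(\rho^2)$ of \cite{EH1}, Section 6.2.

\begin{theorem}[Enriquez--Halbout] \label{thm:prop}
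Each even associator over $\kk$ determines a quantization functor of coboundary
Lie bialgebras. In particular, such functors exist over every field of
characteristic zero.
\end{theorem}

\begin{proof}
Let $\cS$ be the category of $\kk$-linear functors from $\on{Cob}^{\on{op}}$ to
vector spaces, with the convolution tensor product (\cite{Day}). It has all
colimits, $\otimes$ preserves them in each variable, and the Yoneda embedding
$\on{Cob}\to\cS$ is symmetric monoidal and fully faithful. We apply Theorem
\ref{thm:main} to the image $(\a,r)$ of $({\bf id},\rho)$, and identify $U$ with
$S(\a)$ by symmetrization.

By the Yoneda lemma, a morphism $U^{\otimes p}\to U^{\otimes q}$ of $\cS$ is a
matrix with entries in $\on{Cob}((S^{\otimes p})_n,(S^{\otimes q})_{n'})$, having
finitely many nonzero entries for each $n$. Call a series $\sum_d\hbar^df_d$ of
such morphisms homogeneous if all entries of $f_d$ have degree $d$ in $\rho$. For
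such entries the finiteness condition is automatic, as $n'\leq n+2d$. So setting
$\hbar=1$ identifies the homogeneous series with (\ref{eq:completion}), compatibly
with composition, tensor product and permutations.

The Hopf algebra operations of $U$ and the isomorphisms
$F(U^{\otimes p+1})\simeq U^{\otimes p}$ of Lemma \ref{lem:free} involve only
$\mu$. The maps $\gamma$ of the $M_i$ have degree $1$ in $\rho$, so $\hbar t$ is
homogeneous on tensor products of the $M_i$. Homogeneity is preserved by linear
combinations, composition, tensor product, and substitution of an $O(\hbar)$ term
in a power series. It therefore passes successively to the constraints of
$\cD_\Phi$ on these objects, to $\tau^{\pm1}$, to $m_{ijk}$ and $\Delta_{ij}$, and
to $w$ and $R$.

Thus $(m_{000},\Delta_{00},\eta,\eps,R)$ are operations of $S({\bf Cob})$. By
Theorem \ref{thm:main} they satisfy the relations of $\on{COB}$, so they define a
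prop morphism $Q$. For $\rho=0$ we get the bialgebra $U$, which becomes $S$ for
$\mu=0$. This is property (a), and property (b) is (\ref{cob:3}).
\end{proof}

\end{document}
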